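# Free line arrangements with many moduli and no free neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in every positive characteristic, free line arrangements that are not recursively free can have arbitrarily many moduli. We construct families with constant intersection lattice, of dimension linear in the number of lines, in which every member is free and loses freeness when any one line is added or deleted. The proof rests on an extension of an arrangement by two pencils which changes its logarithmic derivation module only by a degree shift. Terao's conjecture holds for the lattices obtained. The corresponding question in characteristic zero is not settled here.

## 1 Introduction

Let $\mathcal A$ be an arrangement of lines in the projective plane over a field $\mathbb K$. Notation is collected in §2.

Terao's conjecture asserts that, over a fixed field, the freeness of $\mathcal A$ is determined by its intersection lattice. It holds for at most 14 lines in every characteristic [BK], and Tsujie [Ts] recently found a counterexample with 27 lines over $\mathbb F_{121}$.

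There are two standard reasons for the conjecture to hold for a given lattice. Either freeness follows from the addition-deletion theorem, or the arrangement is rigid, so that there is essentially no other realization to compare it with. We recall the first in the form that we need.

**Theorem 1.1** (Terao [Te]; see [OT, Theorems 4.46 and 4.51]). *Let $\mathcal A$ be free with $\exp(\mathcal A)=(1,d,d)$, $d\ge2$, and let $L$ be any line. Let $n_L(\mathcal A)$ be the number of points in which $L$ meets the lines of $\mathcal A\setminus\{L\}$. Then the arrangement obtained by deleting $L$ (if $L\in\mathcal A$) or adding $L$ (if $L\notin\mathcal A$) is free if and only if $n_L(\mathcal A)=d+1$.*

Call a free arrangement **isolated** if no addition or deletion of one line is free. An isolated arrangement is not recursively free.

Cuntz and Hoge [CH] found the first isolated complex arrangement, and it is rigid. Yoshinaga conjectured that every free arrangement in characteristic zero is inductively free or rigid. This was disproved by Cuntz [C] and by Abe, Cuntz, Kawanoue and Nozawa [ACKN], who gave one-parameter families of 13 and 15 lines whose general members are free but not recursively free.

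These examples leave open whether the failure is a small accident. Does an isolated free line arrangement always have boundedly many moduli? Are the non-rigid ones even of bounded size? To our knowledge, the non-rigid examples in the literature are sporadic and have one modulus. Our main result answers both questions negatively in every positive characteristic.

**Theorem 1.2.** *For every prime $p$ there is an integer $g>0$ with the following property. Let $\mathbb K$ be algebraically closed of characteristic $p$, and let $k\ge5$. Then there are a nonempty Zariski open set $U\subset\mathbb K^k$ and an algebraic family $(\mathcal A_c)_{c\in U}$ of arrangements of $2kg+13$ lines such that:*

1. *all $\mathcal A_c$ have the same intersection lattice $\mathcal L_{p,k}$, and no two of them are projectively equivalent as labelled arrangements;*
2. *every $\mathcal A_c$ is free with exponents $(1,\,kg+6,\,kg+6)$;*
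3. *every $\mathcal A_c$ is isolated.*

**Corollary 1.3.** *In every positive characteristic, free but not recursively free line arrangements occur in families with constant lattice whose dimension, modulo projective equivalence, grows linearly with the number of lines.*

The order of growth is optimal, because $N$ lines depend on $2N$ parameters.

Neither of the two standard reasons applies to the lattices $\mathcal L_{p,k}$. Nevertheless they satisfy Terao's conjecture.

**Theorem 1.4.** *Every arrangement over a field of characteristic $p$ with intersection lattice $\mathcal L_{p,k}$ is free, and none of its deletions of one line is free.*

Both theorems come from the following description of a logarithmic derivation module.

**Theorem 1.5.** *Let $\mathbb K$ be any field, let $F\subset\mathbb K$ be a set of $n$ elements, and put $P(u,z)=\prod_{a\in F}(u-az)$. Let $\mathcal C$ be an arrangement containing $H=\{z=0\}$. Assume that every other line of $\mathcal C$ is the graph of an affine map $h(x)=\lambda x+\mu$ with $h(F)=F$ and $\lambda^n=1$. Put*
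$$\mathcal C[F]=\mathcal C\cup\{x=az\mid a\in F\}\cup\{y=az\mid a\in F\}.$$
*Then the map*
$$f_1\partial_x+f_2\partial_y\longmapsto P(x,z)f_1\partial_x+P(y,z)f_2\partial_y$$
*is an isomorphism $D_H(\mathcal C)[-n]\to D_H(\mathcal C[F])$.*

If $\mathcal C$ is defined over a finite field, its lines generate a finite group of affine maps. We can then take for $F$ a union of free orbits, each of which moves independently. The remaining work is to choose $\mathcal C$ and the coordinates so that no line can be added.

A related use of pencils stable under roots of unity occurs in the free extensions of DiPasquale and Wakefield [DW]. The monomial covers in [AAS] also preserve freeness, but they rescale degrees, whereas Theorem 1.5 shifts them.

Section 2 fixes notation and states the results that we cite. In §3 we prove Theorem 1.5 and count the intersection points on an arbitrary line. In §4 we examine the 13 lines of [C, ACKN] in arbitrary positive characteristic and prove Theorems 1.2 and 1.4.

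## 2 Preliminaries

Our general reference is [OT]. Put $S=\mathbb K[x,y,z]$, and let $\alpha_L$ be a linear form defining the line $L$. The **logarithmic derivation module** of $\mathcal A$ is
$$D(\mathcal A)=\{\theta\in\operatorname{Der}S\mid\theta(\alpha_L)\in S\alpha_L\text{ for all }L\in\mathcal A\},$$
graded by the degree of the coefficients. For $H\in\mathcal A$ we have
$$D(\mathcal A)=S\theta_E\oplus D_H(\mathcal A),\qquad D_H(\mathcal A)=\{\theta\in D(\mathcal A)\mid\theta(\alpha_H)=0\},$$
where $\theta_E$ is the Euler derivation. The arrangement is **free** with exponents $(1,d_1,d_2)$ if $D_H(\mathcal A)\simeq S[-d_1]\oplus S[-d_2]$. Freeness is unaffected by field extension.

A line arrangement is **recursively free** if it can be reached from the empty arrangement by adding and deleting single lines, passing only through free arrangements.

A **singular point** of $\mathcal A$ is a point $X$ lying on $m(X)\ge2$ of its lines. Its **weight** is $m(X)-1$. For a line $L\notin\mathcal A$, let $w(L)$ be the total weight of the singular points on $L$. Then
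$$n_L(\mathcal A)=|\mathcal A|-w(L).\tag{2.1}$$

Let $H\in\mathcal A$, and let $\bar S=S/(\alpha_H)$. For a singular point $X\in H$, let $\alpha_X\in\bar S$ be a linear form defining it. The module of the **Ziegler restriction** onto $H$ is
$$\{\theta\in\operatorname{Der}\bar S\mid\theta(\alpha_X)\in\bar S\alpha_X^{m(X)-1}\text{ for all singular }X\in H\}.$$
It is free of rank two, and its exponents $e_1,e_2$ satisfy $e_1+e_2=|\mathcal A|-1$ [Z].

**Theorem 2.1** (Yoshinaga [Y]). *Over any field, $\mathcal A$ is free if and only if*
$$\sum_X(m(X)-1)-(|\mathcal A|-1)=e_1e_2,$$
*where $X$ runs over all singular points. In that case $\exp(\mathcal A)=(1,e_1,e_2)$.*

The next result is used only for Theorem 1.4.

**Theorem 2.2** (Barakat and Kühne [BK]). *Terao's conjecture holds for arrangements of at most 14 lines in arbitrary characteristic.*

We also need a standard consequence of Weil's bound.

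**Lemma 2.3.** *Let $\Sigma,\Sigma'$ be disjoint finite subsets of $\overline{\mathbb F}_p$, and let $\ell\ne p$ be a prime. Let $\mathbb F_q$ be a sufficiently large field containing $\Sigma\cup\Sigma'$, with $q\equiv1\pmod\ell$. Let $\Gamma$ be the group of $\ell$-th powers in $\mathbb F_q^*$. Then there is $e\in\mathbb F_q$ with*
$$\Sigma-e\subset\Gamma,\qquad\Sigma'-e\subset\mathbb F_q^*\setminus\Gamma.$$

**Proof.** Let $\psi$ be a character of $\mathbb F_q^*$ of order $\ell$, and let $s=|\Sigma\cup\Sigma'|$. If $0\le a_v<\ell$ and not all $a_v$ vanish, Weil's bound [LN, Theorem 5.41] gives
$$\Big|\sum_{e\in\mathbb F_q}\psi\Big(\prod_{v\in\Sigma\cup\Sigma'}(v-e)^{a_v}\Big)\Big|\le(s-1)\sqrt q.$$
By orthogonality, each prescription of $\ell$-th roots of unity as the values $\psi(v-e)$ is attained by $q/\ell^s+O_s(\sqrt q)$ elements $e$. This number is positive for large $q$. $\square$

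We pass from generic to special parameters as follows.

**Remark 2.4.** Suppose that the lines of an arrangement depend rationally on parameters. Restrict the parameters to a nonempty open set on which the lattice is constant and three singular points are collinear only if they are collinear generically. This requires the nonvanishing of finitely many nonzero minors.

Let $L$ be a line outside a member of this family. Then the singular points on $L$ correspond exactly to the singular points on some line outside the generic member. Indeed, if $L$ contains two singular points, take the line through the corresponding two. Otherwise take a general line, through the corresponding point if there is one. By (2.1), the two lines have the same value of $n_L$.

## 3 Proof of Theorem 1.5 and related results

**Proof of Theorem 1.5.** A derivation annihilating $z$ is logarithmic along the $2n$ new lines if and only if it has the form
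$$\theta=P(x,z)f_1\partial_x+P(y,z)f_2\partial_y,\qquad f_1,f_2\in S.$$
Let $\alpha=y-\lambda x-\mu z$ define a line of $\mathcal C\setminus\{H\}$, and let $h$ be the corresponding affine map. Since $h$ permutes $F$,
$$P(\lambda x+\mu z,z)=\prod_{a\in F}\big(\lambda x+\mu z-h(a)z\big)=\lambda^nP(x,z)=P(x,z).$$
Therefore
$$\theta(\alpha)\equiv P(x,z)(f_2-\lambda f_1)\pmod\alpha.$$
The form $P(x,z)$ is nonzero in the domain $S/(\alpha)$. So $\alpha$ divides $\theta(\alpha)$ if and only if it divides $f_2-\lambda f_1=(f_1\partial_x+f_2\partial_y)(\alpha)$. $\square$

For the rest of this section, fix a subgroup $\Gamma\subset\mathbb F_q^*$ and put
$$G=\{x\mapsto\lambda x+\mu\mid\lambda\in\Gamma,\ \mu\in\mathbb F_q\},\qquad g=|G|.$$
Let $\mathcal C$ consist of $H=\{z=0\}$ and the graphs of some elements of $G$. For an algebraically closed field $\mathbb K\supset\mathbb F_q$, put
$$U_0=\{c\in\mathbb K^k\mid c_i\notin\mathbb F_q,\ c_i\notin Gc_j\text{ for }i\ne j\}.$$
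For $c\in U_0$, define
$$F_c=Gc_1\cup\dots\cup Gc_k,\qquad\mathcal A_c=\mathcal C[F_c].$$
A nonidentity element of $G$ has no fixed point outside $\mathbb F_q$. Hence $G$ acts freely on $F_c$, and $n:=|F_c|=kg$. Since $|\Gamma|$ divides $n$, Theorem 1.5 applies.

**Proposition 3.1.** *The lattice of $\mathcal A_c$ is independent of $c\in U_0$. Moreover:*

1. *$n_H(\mathcal A_c)=n_H(\mathcal C)+2$;*
2. *$n_L(\mathcal A_c)=n+1$ for $L\in\mathcal A_c\setminus\mathcal C$;*
3. *$n_L(\mathcal A_c)=n+n_L(\mathcal C)$ if $L$ is the graph of an element of $G$, or a vertical or horizontal line not in $\mathcal A_c$.*

**Proof.** The singular points of $\mathcal C$ are $\mathbb F_q$-rational and differ from $(0:1:0)$ and $(1:0:0)$. So none of them lies on a new line. The graph of $h\in G$ meets the new lines exactly in the $n$ points $(a,h(a))$, $a\in F_c$. Two distinct such graphs share none of these points, because the action is free.

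Thus the singular points of $\mathcal A_c$ are:

- those of $\mathcal C$, with the same lines through them;
- $(0:1:0)$ and $(1:0:0)$, each of multiplicity $n+1$;
- the points $(a,b)\in F_c\times F_c$. Such a point is triple if $b=h(a)$ for a line $h$ of $\mathcal C$, and double otherwise.

If we index $F_c$ by $G\times\{1,\dots,k\}$, this description does not involve $c$. It also gives (1), (2), and (3) for graphs.

Let $L$ be the line $x=a$ with $a\notin F_c$. It meets the new vertical lines only in $L\cap H$. It meets the new horizontal lines in $n$ points. None of these lies on a line of $\mathcal C$, since $h(a)\notin F_c$ for all $h\in G$. This proves (3) for vertical lines, and the horizontal case is symmetric. $\square$

For generic $c$, every other line has many more intersection points.

**Proposition 3.2.** *Assume that $c_1,\dots,c_k$ are algebraically independent over $\mathbb F_q$. Let $L$ be the graph of an invertible affine map $h\notin G$ with coefficients in $\mathbb K$. Then*
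$$n_L(\mathcal A_c)\ge2n-4g+1.$$

**Proof.** Put $T=\{a\in F_c\mid h(a)\in F_c\}$. The line $L$ meets the new lines in $2n-|T|$ affine points, and it also meets $H$. So it suffices to show that $|T|\le4g$.

We may assume that $|T|\ge2$. The map $h$ is determined by two elements of $T$ and their images. Hence its coefficients lie in $E=\mathbb F_q(c_j\mid j\in J)$ for some set $J$ with $|J|\le4$.

Suppose that $h(\gamma c_i)=\gamma'c_j$ with $\gamma,\gamma'\in G$ and $i\notin J$. The left side is a polynomial of degree one in $c_i$ over $E$. Algebraic independence forces $j=i$, and then $h\gamma=\gamma'$ as affine maps. This contradicts $h\notin G$. Therefore $T\subset\bigcup_{j\in J}Gc_j$. $\square$

## 4 Proof of the main results

We start from the 13 lines of [C, ACKN]. Those papers treat them in characteristic zero, so we prove the properties that we need. In characteristic two this arrangement is not isolated (Remark 4.2). For that reason we prove the weaker property (3) below, which holds in every characteristic.

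**Proposition 4.1.** *For every prime $p$ there are an arrangement $\mathcal C$ of 13 lines over $\overline{\mathbb F}_p$ and a line $H\in\mathcal C$ such that:*

1. *every line of $\mathcal C$ contains exactly six singular points, and all multiplicities are at most five;*
2. *$\mathcal C$ is free with exponents $(1,6,6)$;*
3. *$n_L(\mathcal C)\ge8$ for every line $L\notin\mathcal C$ through a singular point of $\mathcal C$ on $H$.*

**Proof.** We first work over $\mathbb F_p(t)$. Let $\mathcal C$ consist of the line at infinity $L_\infty$, the nine lines
$$x=0,\,1,\,t;\qquad y=0,\,1,\,t;\qquad x+y=1,\,t,\,t+1,$$
and the three lines
$$H:\ tx+y=t,\qquad H':\ (t-1)x+ty=t^2,\qquad H'':\ x+(1-t)y=1.$$
The last three are the sides of the triangle with vertices
$$P_1=(1,0),\qquad P_2=(0,t),\qquad P_3=(t,1).$$

*Symmetries.* Put $u=t+1-x-y$. The nine lines are given by $x,y,u\in\{0,1,t\}$. So $\rho:(x,y,u)\mapsto(y,u,x)$ preserves $\mathcal C$ and permutes the $P_i$ cyclically.

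Let $\tau$ be the automorphism of $\mathbb F_p(t)$ with $\tau(t)=(t-1)/t$. The map $v\mapsto t(1-\tau(v))$ sends $1,0,t$ to $0,t,1$. Applied to all three coordinates, it preserves $x+y+u=t+1$ and gives a collineation $\sigma_0$ preserving $\mathcal C$. The collineation $\sigma=\rho^{-1}\sigma_0$ fixes each $P_i$ and permutes the three parallel classes cyclically.

(1) In the affine plane, the nine lines meet each other in the $P_i$ and in the twelve points of the following table. Three of the nine lines pass through a point of type $R$, and two through a point of type $D$. The last column gives the slope of the line joining the point to $X_0=(t,t-t^2)$, and is needed for (3).

| type | point | $tx+y$ | slope from $X_0$ |
|---|---|---|---|
| $R$ | $(0,1)$ | $1$ | $-(t^2-t+1)/t$ |
| $R$ | $(1,t)$ | $2t$ | $t^2/(1-t)$ |
| $R$ | $(t,0)$ | $t^2$ | $\infty$ |
| $D$ | $(0,0)$ | $0$ | $1-t$ |
| $D$ | $(0,t+1)$ | $t+1$ | $-(t^2+1)/t$ |
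| $D$ | $(t+1,0)$ | $t^2+t$ | $t^2-t$ |
| $D$ | $(1,1)$ | $t+1$ | $(t^2-t+1)/(1-t)$ |
| $D$ | $(1,t-1)$ | $2t-1$ | $-1-t$ |
| $D$ | $(t-1,1)$ | $t^2-t+1$ | $-(t^2-t+1)$ |
| $D$ | $(t,t)$ | $t^2+t$ | $\infty$ |
| $D$ | $(t,1-t)$ | $t^2-t+1$ | $\infty$ |
| $D$ | $(1-t,t)$ | $2t-t^2$ | $t^2/(1-2t)$ |

No entry of the third column equals $t$. So no point of the table lies on $H$, and by $\rho$ none lies on $H'$ or $H''$. The slopes of the three sides are distinct and nonconstant. Hence the singular points are:

- the three points $P_i$, of multiplicity five;
- three points at infinity, of multiplicity four;
- the three points of type $R$ and the nine points of type $D$;
- four double points on each side, where it meets $L_\infty$ and the three of the nine lines through the opposite vertex.

This gives (1), and
$$\sum_X(m(X)-1)=12+9+6+9+12=48.$$

(2) By Theorem 2.1, it suffices to show that the Ziegler restriction onto $L_\infty$ has exponents $(6,6)$. Equivalently, its module has no nonzero element of degree five.

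The Ziegler restriction is defined by $x^3y^3(x+y)^3N$, where
$$N=(y+tx)\Big(y+\frac{x}{1-t}\Big)\Big(y+\frac{t-1}{t}x\Big)=y^3+jxy^2+(j-3)x^2y-x^3$$
and
$$j=t+\frac1{1-t}+\frac{t-1}{t}.$$
The derivations logarithmic along the six reduced factors have the basis $x\partial_x+y\partial_y$ and $y(x+y)N\partial_y$. So an element of degree five has the form
$$f\cdot(x\partial_x+y\partial_y)+b\,y(x+y)N\partial_y,$$
where $f$ is a quartic form, $b$ is a scalar, and
$$x^2\mid f,\qquad y^2\mid f+b(x+y)N,\qquad(x+y)^2\mid f+byN.$$
Set $x=1$. Then $f(y)$ has degree at most two, so
$$f'(0)+f'(-1)-2f(0)+2f(-1)=0.$$
The other two divisibility conditions give
$$f(0)=b,\qquad f'(0)=b(4-j),\qquad f(-1)=b,\qquad f'(-1)=-b(1+j).$$
Hence $b(3-2j)=0$. If $p=2$ then $3-2j=1$, and otherwise $3-2j$ is nonconstant. So $b=0$. Then $y^2(y+1)^2$ divides $f(y)$, and $f=0$.

(3) By (2.1) we must show that $w(L)\le5$. This is clear if $L$ contains only one singular point, so we may assume that $L$ is defined over $\mathbb F_p(t)$. Note that $L$ contains at most one point of each side.

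*Case 1: $L$ contains some $P_i$.* By $\rho$ we may assume that $i=1$. The singular points not joined to $P_1$ by a line of $\mathcal C$ are the four double points
$$(0,t+1),\qquad(t-1,1),\qquad(t,t),\qquad H'\cap L_\infty.$$
Their slopes from $P_1$ are
$$-(t+1),\qquad\frac1{t-2},\qquad\frac t{t-1},\qquad\frac{1-t}t.$$
These are distinct for every $p$. Hence $w(L)\le4+1$.

In the other cases $L$ contains no $P_i$, so it contains a double point of $H$. By $\sigma$ we may assume that this point is $H\cap L_\infty$ or $X_0=H\cap\{x=t\}$. We will use the three affine double points of $H'$:
$$\Big(1,\frac{t^2-t+1}t\Big),\qquad\Big(\frac{t^2}{t-1},0\Big),\qquad(t-t^2,\ t^2-t+1).\tag{4.1}$$

*Case 2: $L$ contains $H\cap L_\infty$.* Then $tx+y$ is constant on $L$. If $L$ contains no point of the table, then $w(L)\le3$.

Equal entries in the third column occur only for pairs of points of type $D$ and, when $p=2$, for pairs of one point of type $R$ and one of type $D$. So the table contributes at most $3$ to $w(L)$. At the points (4.1), the values of $tx+y$ are
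$$\frac{2t^2-t+1}t,\qquad\frac{t^3}{t-1},\qquad-t^3+2t^2-t+1.$$
None of these is a polynomial of degree at most two. Thus, if $L$ contains a point of the table, it contains no singular point of $H'$. Adding the contributions of $H$, the table and $H''$ gives $w(L)\le1+3+1$.

*Case 3: $L$ contains $X_0$.* Then $L$ is not vertical, since $x=t$ belongs to $\mathcal C$. The finite slopes in the last column are nonconstant. They are pairwise distinct, except that $1-t=-1-t$ when $p=2$. So the table contributes at most $2$. If $L$ contains no point of multiplicity four, then $w(L)\le2+3$.

Otherwise $L$ is $y=t-t^2$ or $x+y=2t-t^2$. Its slope is constant, so it contains no point of the table. It contains no point of (4.1) either. Hence $w(L)\le3+1+1$.

Finally, specialize $t$ to an element of $\overline{\mathbb F}_p$ in the open set of Remark 2.4 at which $3-2j\ne0$. Properties (1)–(3) persist. $\square$

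**Proof of Theorem 1.2.** Take $\mathcal C$ and $H$ from Proposition 4.1, and put
$$\mathcal B=\{L\notin\mathcal C\mid n_L(\mathcal C)=7\}.$$
A line of $\mathcal B$ has weight six, so it contains at least two singular points. Hence $\mathcal B$ is finite and defined over $\overline{\mathbb F}_p$. By Proposition 4.1(3), no line of $\mathcal B$ passes through a singular point on $H$.

Choose new coordinates over $\overline{\mathbb F}_p$ such that $H=\{z=0\}$ and no other line of $\mathcal C\cup\mathcal B$ passes through $(0:1:0)$. Let $\Sigma$ be the set of slopes of $\mathcal C\setminus\{H\}$, and let $\Sigma'$ be the set of slopes of $\mathcal B$. These sets are disjoint.

Apply Lemma 2.3 with $q\ge7$ so large that $\mathcal C$ is defined over $\mathbb F_q$, and replace $y$ by $y-ex$. Let $G$ and $g$ be as in §3. Now all lines of $\mathcal C\setminus\{H\}$ are graphs of elements of $G$, while
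$$\text{no line of }\mathcal B\text{ is vertical, horizontal, or the graph of an element of }G.\tag{4.2}$$
Let $\mathcal A_c$, $c\in U_0$, be the family of §3, and put $n=kg$.

The lattice is constant by Proposition 3.1. A projective equivalence of labelled arrangements $\mathcal A_c\to\mathcal A_{c'}$ fixes each line of $\mathcal C$. Since $\mathcal C$ contains four lines in general position, it is the identity, so $c=c'$. This proves (1).

Assertion (2) follows from Theorem 1.5 and Proposition 4.1(2).

For (3), by Theorem 1.1 we must show that no line $L$ has $n_L(\mathcal A_c)=n+7$. For $L\in\mathcal A_c$, Proposition 3.1 gives
$$n_L(\mathcal A_c)\in\{8,\ n+1,\ n+6\},\tag{4.3}$$
so no deletion is free.

Let $L\notin\mathcal A_c$. First let $c$ be generic, and work over the algebraic closure of $\mathbb K(c_1,\dots,c_k)$. If $L$ is vertical, horizontal, or the graph of an element of $G$, then Proposition 3.1(3) and (4.2) give
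$$n_L(\mathcal A_c)=n+n_L(\mathcal C)\ne n+7.$$
For every other line, Proposition 3.2 together with $k\ge5$ and $g\ge q\ge7$ gives
$$n_L(\mathcal A_c)\ge2n-4g+1\ge n+g+1\ge n+8.$$
By Remark 2.4, the value $n+7$ is also avoided for all $c$ in a nonempty open set $U\subset U_0$. This proves (3). $\square$

Corollary 1.3 follows, since a nonempty recursively free arrangement has a free neighbor.

**Proof of Theorem 1.4.** Let $\mathcal A'$ have lattice $\mathcal L_{p,k}$. We may assume that the field is algebraically closed. Let $\mathcal C'\subset\mathcal A'$ consist of the 13 lines corresponding to $\mathcal C$. It has the same lattice as $\mathcal C$. By Theorem 2.2 it is free, and its exponents are $(1,6,6)$ by Theorem 2.1.

Choose coordinates in which the two points of multiplicity $n+1$ are $(0:1:0)$ and $(1:0:0)$. Then $z=0$ corresponds to $H$. The lines outside $\mathcal C'$ are $x=a$ with $a\in F$ and $y=b$ with $b\in F'$, for two sets $F,F'$ of size $n$. The other twelve lines of $\mathcal C'$ are graphs of invertible affine maps $h_1,\dots,h_{12}$.

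By the description of the lattice in Proposition 3.1, we have $h_i(F)=F'$, and $h_i(a)\ne h_j(a)$ for $a\in F$ and $i\ne j$. After changing the coordinate $y$, we may assume that $h_1$ is the identity. Then $F'=F$, and each $h_i$ with $i\ne1$ permutes $F$ without fixed points.

Let $\lambda$ be the slope of $h_i$. If $\lambda\ne1$, then $h_i$ is a homothety with center outside $F$. All its cycles on $F$ then have length equal to the order of $\lambda$. So $\lambda^n=1$ in every case.

By Theorem 1.5, $\mathcal A'=\mathcal C'[F]$ is free with exponents $(1,n+6,n+6)$. The numbers (4.3) depend only on the lattice, so by Theorem 1.1 no deletion is free. $\square$

**Remark 4.2.** For $p=2$, in the coordinates of Proposition 4.1, the line $x=t+1$ contains a point of multiplicity four and three points of type $D$. It can be added to $\mathcal C$ keeping freeness. Lemma 2.3 places the slopes of such lines outside $\Gamma$, so they can no longer be added after the extension.

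In characteristic zero, a finite group of affine maps of the line has a common fixed point. The lines of $\mathcal C\setminus\{H\}$ in Theorem 1.5 are then concurrent as soon as $n\ge2$. So our method does not answer the following question.

**Problem 4.3.** Do isolated free line arrangements over $\mathbb C$ occur in families with constant lattice and arbitrarily many moduli?
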